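\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rmk}{\sl Remark}[section]
\numberwithin{equation}{section}
\def\bp{\noindent{\bf Proof.}\;}
\def\ep{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\J{\mathcal J}
\def\eps{\varepsilon}
\def\Lip{\operatorname{Lip}}
\def\diver{\operatorname{div}}
\def\adj{\operatorname{adj}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\one{\mathbf 1}

\begin{document}

\title{Sums of Lipschitz Jacobians and metric currents of top dimension:
the square Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity needed to write a bounded function on $\R^n$,
$n\ge2$, as a sum of Jacobian determinants of Lipschitz maps. If the uniform
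norms of its Littlewood--Paley blocks are square summable, then $n$ Jacobians
suffice on any bounded set. No weaker nonincreasing bound on the blocks is
enough, even for infinite sums. The modulus of continuity $|\log t|^{-\gamma}$
is sufficient exactly when $\gamma>1/2$. By duality, every metric $n$-current
of Lang in $\R^n$ lies locally in $L^1+B^0_{1,2}$. An explicit current shows
that the exponent $2$ cannot be lowered. The solutions are obtained by
transporting a complex map along imaginary gradient fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $Q=[0,1]^n$. We study the equation
\begin{equation}\label{finite}
 Ju_1+\dots+Ju_m=f\qquad\mbox{a.e. in }Q,
\end{equation}
where $f$ is a given bounded function, the unknowns $u_i:\R^n\to\R^n$ are
Lipschitz maps, and $Ju=\det Du$. It has the relaxed form
\begin{equation}\label{series}
 \sum_{i=1}^\infty\varphi_i\,Ju_i=f\quad\mbox{a.e. in }Q,\qquad
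 \sum_{i=1}^\infty\|\varphi_i\|_{\Lip}\,\Lip(u_i)^n<\infty,
\end{equation}
with $\|\varphi\|_{\Lip}=\sup|\varphi|+\Lip(\varphi)$. We write $\J$ for the
space of functions $f$ for which \eqref{series} can be solved, and $\|f\|_\J$
for the infimum of the second sum.

For a single map and positive H\"older data, existence is due to Dacorogna and
Moser \cite{DM}. The constructions of Rivi\`ere and Ye \cite{RY}, McMullen
\cite{McM} and Burago and Kleiner \cite{BK2} correct the map one scale after
another. The distortions of the corrections add up, so that these methods
require summable oscillations, that is, a Dini condition. Continuity of $f$
does not guarantee a bi-Lipschitz solution \cite{BK1,McM}.

Sums of Jacobians are much more flexible in Sobolev spaces. They fill the Hardy
space, as shown by Coifman, Lions, Meyer and Semmes \cite{CLMS}, and they fill
$L^p$ for $1<p<\infty$, as shown by Hyt\"onen \cite{Hy}. The endpoint
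$p=\infty$ was decided only recently, when Tak\'a\v c \cite{Ta} proved that
$\J\ne L^\infty(Q)$. This left undetermined where, between boundedness and the
Dini condition, solvability of \eqref{finite} or \eqref{series} begins.

The dual problem concerns metric currents. A metric $n$-current in $\R^n$ is,
roughly, a distribution that acts continuously on Jacobians of Lipschitz maps.
Those of finite mass, introduced by Ambrosio and Kirchheim \cite{AK}, are
$L^1$ functions by a theorem of De Philippis and Rindler \cite{DR}. Lang
\cite{La} asked whether the mass assumption can be dropped, and the answer is
negative by \cite{Ta}. That proof goes through the Hahn--Banach and open
mapping theorems. As its author points out, it produces no example. Nor does it
identify a space that should replace $L^1$.

We show that both problems are governed by the {\sl square Dini condition}
\begin{equation}\label{SD}
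 \sum_{j\ge0}\|P_jf\|_\infty^2<\infty,
\end{equation}
where the $P_jf$ are the Littlewood--Paley blocks of $f$. Under \eqref{SD},
equation \eqref{finite} is solvable with $m=n$ (Theorem \ref{Th exist}).
Conversely, if $(d_j)$ is nonincreasing and $\sum d_j^2=\infty$, some
continuous $f$ with $\|P_jf\|_\infty\le d_j$ lies outside $\J$ (Theorem
\ref{Th sharp}). On the dual side, every metric $n$-current is locally the sum
of an $L^1$ function and an element of the Besov space $B^0_{1,2}$ (Theorem
\ref{Th current}). We write down a current for which this fails with
$B^0_{1,q}$ for every $q<2$ (Theorem \ref{Th example}).

For moduli of continuity, these results decide the whole scale
$|\log t|^{-\gamma}$, including the critical value $\gamma=1/2$. For an
arbitrary modulus, our necessary and sufficient conditions differ by a factor
$\log\log(1/t)$ (Theorem \ref{Th modulus}), and we do not close that gap.

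The existence proof rests on a conservation law. When a map is transported by a
vector field, its Jacobian obeys the continuity equation; see for instance
\cite[Theorem 3.3]{BJM}. In infinitesimal form,
\begin{equation}\label{conslaw}
 \frac{d}{ds}\Big|_{s=0}J(U+s\,DU\,X)=\diver(JU\,X).
\end{equation}
This identity remains true for $U:\R^n\to\C^n$ and complex $X$, and we use it
with $X$ close to $i\nabla\phi$. To leading order, the argument of $JU$ then
changes by $\Delta\phi$, while $DU$ is multiplied by $I+iD^2\phi$. Since this
matrix is unitary up to a quadratic error, only the squares of the corrections
accumulate. Finally, $\Im JU$ is a sum of $n$ real Jacobians.

Gaining a square through orthogonal increments is an old device. It appears in
the products of Salem and Zygmund \cite{SZ}, in Nash's normal perturbations
\cite{Na}, and in Uchiyama's decomposition of BMO \cite{Uc}. The operator
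$\Im JU$ is that of special Lagrangian geometry \cite{HL}.

For nonexistence we follow the derivative of the map along a family of parallel
lines. This idea is due to Burago and Kleiner \cite{BK1}, and was extended to
several maps in \cite{DKK,Ta}. Here it takes the form of a Bessel inequality
with explicit test functions, which gives the exact exponent.

Section \ref{S data} fixes the notation and recalls some facts on
Littlewood--Paley blocks. Solutions are constructed in Section \ref{S exist},
and Section \ref{S non} proves that the assumption on the data is optimal.
Metric currents are treated in Section \ref{S current}, and the example in
Section \ref{S example}. Three lemmas on determinants are postponed to the
Appendix.

\section{Properties of square Dini functions}\label{S data}

Frequencies refer to the characters $e^{2\pi i\xi\cdot x}$, and periodic means
$\Z^n$-periodic. A trigonometric polynomial has degree at most $R$ if its
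frequencies satisfy $|\xi|\le R$. Unless otherwise stated, $C$ denotes
constants that depend only on $n$.

Fix a smooth, real, radial function $\rho$, equal to $1$ for $|\xi|\le1/2$ and
supported in $|\xi|<1$. For $j\ge0$, let $S_j$ be the Fourier multiplier with
symbol $\rho(2^{-j}\xi)$, and let $P_j=S_{j+1}-S_j$. The norm of $B^0_{p,q}$ is
$\|S_0f\|_p+\|(\|P_jf\|_p)_j\|_{\ell^q}$. We denote by $\B$ the space of real
functions on $\R^n$ such that
\begin{equation}
 \|f\|_\B=\|f\|_\infty+\Big(\sum_{j\ge0}\|P_jf\|_\infty^2\Big)^{1/2}<\infty .
\end{equation}
We shall use the standard estimates
\begin{equation}\label{standard}
 \|S_jf\|_\infty\le C\|f\|_\infty,\qquad
 \|f-S_jf\|_\infty\le C2^{-j}\|Df\|_\infty,
\end{equation}
and Bernstein's inequality $\|Dp\|_\infty\le CR\|p\|_\infty$ for $p$ of degree
at most $R$.

A {\sl modulus} is a continuous, concave, nondecreasing function $\omega$ on
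$[0,\infty)$ with $\omega(0)=0$. We say that $f$ has modulus $\omega$ if
$|f(x)-f(y)|\le\omega(|x-y|)$. The kernel of $P_j$ has mean zero and
$\omega(st)\le(1+s)\omega(t)$, so that in this case
\begin{equation}\label{modblock}
 \|P_jf\|_\infty\le C\omega(2^{-j}).
\end{equation}
A function on $Q$ extends to $\R^n$ with the same bound and the same modulus,
by composition with the nearest point projection. For $\gamma>0$, we fix a
modulus $\omega_\gamma$ equal to $|\log t|^{-\gamma}$ for small $t>0$.

The next lemma reduces local questions to periodic ones.

\begin{Lm}\label{Lm per}
Let $\chi\in C_c^\infty(\R^n)$ be real, let $f\in\B$, and set
$f^\#=\sum_{z\in\Z^n}(\chi f)(\cdot+z)$. Then
$\|f^\#\|_\B\le C_\chi\|f\|_\B$.
\end{Lm}
\bp Since $\chi$ has compact support,
\[
 |\chi(y)-\chi(x)|\le C_\chi|x-y|(1+|x-y|)^{n+1}(1+|x|)^{-n-1}.
\]
Integrating against the kernel of $P_j$, we get
\[
 |P_j(\chi f)(x)-\chi(x)P_jf(x)|\le C_\chi2^{-j}(1+|x|)^{-n-1}\|f\|_\infty .
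\]
Summation over the translates gives
$\|P_jf^\#\|_\infty\le C_\chi(\|P_jf\|_\infty+2^{-j}\|f\|_\infty)$, and the
lemma follows.\ep

\section{Existence, complex solutions}\label{S exist}

Our existence result is the following.

\begin{Th}[Decomposition into $n$ Jacobians]\label{Th exist}
Let $\Omega\subset\R^n$ be bounded and measurable, and let $f\in\B$. There are
Lipschitz maps $u_1,\dots,u_n:\R^n\to\R^n$ such that
\begin{equation}
 Ju_1+\dots+Ju_n=f\quad\mbox{a.e. in }\Omega,\qquad
 \Lip(u_i)^n\le C_\Omega\|f\|_\B .
\end{equation}
\end{Th}

We deduce it from a statement about a single complex map.

\begin{Prop}\label{Prop complex}
There is $\eps=\eps(n)>0$ with the following property. If $f$ is periodic and
$\|f\|_\B\le\eps$, there is a $2$-Lipschitz map $U:\R^n\to\C^n$ such that
$\Im\det DU=f$ almost everywhere.
\end{Prop}
\bp All norms without a subscript are uniform norms, and matrices carry the
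operator norm. Fix $b=2^r\ge2n$, with $r$ an integer, and set
\[
 f_k=S_{rk}f,\qquad d_k=\|f_{k+1}-f_k\|,\qquad e_k=\sum_{j=0}^k2^{j-k}d_j .
\]
Then $f_0$ is the mean of $f$, and
\begin{equation}\label{ek}
 d_k\le e_k\le2e_{k+1},\qquad\sum_ke_k^2\le4\sum_kd_k^2\le4r\eps^2 .
\end{equation}
Let $\phi_k$ be the periodic solution with mean zero of
$\Delta\phi_k=f_{k+1}-f_k$. It is real, and its frequencies lie in
$b^k/2\le|\xi|\le b^{k+1}$. Therefore
\begin{equation}\label{phik}
 \|\nabla\phi_k\|\le Cb^{-k}e_k,\qquad\|D^2\phi_k\|\le Ce_k .
\end{equation}

We start from $U_0(x)=e^{i\alpha}x$, where $n\alpha=\arcsin f_0$, and from
$Z_0=0$. We shall construct maps $U_k:\R^n\to\C^n$ and real vector fields $Z_k$
such that $U_k-U_0$ and $Z_k$ are trigonometric polynomials, of degrees at most
$2b^k$ and $2nb^k$ respectively. With $F_k=DU_k$ and $w_k=\Re\det F_k$, they
will satisfy
\begin{gather}
 \Im\det F_k=f_k-\diver Z_k,\label{H1}\\
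 \|DF_k\|\le Ab^ke_k,\qquad\|Z_k\|\le Bb^{-k}e_k^2,\label{H2}\\
 \|F_kF_k^*-I\|\le K\sum_{j<k}e_j^2,\qquad w_k\ge1/2 .\label{H3}
\end{gather}
The constants $A,B,K\ge1$ will be chosen in this order, and $\eps$ last. In
particular we may assume that $(A+B)e_k\le1$, and that \eqref{H3} implies
$\|F_k\|\le2$. The constants $C$ below do not depend on $A,B,K$. The three
properties hold for $k=0$, and we assume them at rank $k$.

Define
\begin{equation}
 h_k=S_{rk}(1/w_k),\qquad Y_k=\nabla\phi_k+Z_k,\qquad X_k=h_kY_k,
\end{equation}
which are real, and
\begin{equation}
 V_k=iF_kX_k,\qquad U_{k+1}=U_k+V_k .
\end{equation}
The degree of $V_k$ is at most $2b^k+b^k+b^{k+1}\le2b^{k+1}$. We have
$\|D(1/w_k)\|\le CAb^ke_k$, so that by \eqref{standard}
\begin{equation}\label{hk}
 \|h_k\|\le C,\qquad\|Dh_k\|\le CAb^ke_k,\qquad\|1-w_kh_k\|\le CAe_k .
\end{equation}
Since $Be_k\le1$, we also have $\|Y_k\|\le Cb^{-k}e_k$. Bernstein's inequality
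then yields
\begin{equation}\label{Vk}
 \|V_k\|\le Cb^{-k}e_k,\qquad\|DV_k\|\le Ce_k,\qquad\|D^2V_k\|\le Cb^ke_k .
\end{equation}
Hence $\|DF_{k+1}\|\le2(A+C)b^ke_{k+1}$. As $b\ge4$, the first inequality in
\eqref{H2} holds at rank $k+1$ once $A\ge C$. This fixes $A$.

Next, Lemma \ref{Lm div} gives $\det F_{k+1}-\det F_k=\diver W_k$, where
\begin{equation}
 W_k=\int_0^1\adj(F_k+tDV_k)\,V_k\,dt
\end{equation}
has degree at most $2nb^{k+1}$. We set $Z_{k+1}=Y_k-\Im W_k$. Then
\[
 \Im\det F_{k+1}=f_k-\diver Z_k+\diver Y_k-\diver Z_{k+1}
 =f_{k+1}-\diver Z_{k+1},
\]
which is \eqref{H1}. To estimate $Z_{k+1}$, observe that
$\adj(F_k)V_k=i(\det F_k)X_k$, as in \eqref{conslaw}. The imaginary part of
this field is $w_kh_kY_k$. Consequently
\begin{equation}
 \|Z_{k+1}\|\le\|1-w_kh_k\|\,\|Y_k\|+C\|DV_k\|\,\|V_k\|\le CAb^{-k}e_k^2 .
\end{equation}
By \eqref{ek}, the second inequality in \eqref{H2} holds at rank $k+1$ once
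$B\ge4bCA$. This fixes $B$.

We turn to \eqref{H3}. The matrix $H_k=h_kD^2\phi_k$ is real and symmetric, and
$\|H_k\|\le Ce_k$. Differentiating $V_k$, we find
\begin{equation}
\begin{gathered}
 F_{k+1}=F_k(I+iH_k)+R_k,\\
 R_k=i(X_k\cdot\nabla)F_k+iF_k\,(h_kDZ_k+Y_k\otimes\nabla h_k).
\end{gathered}
\end{equation}
By \eqref{H2}, \eqref{hk} and Bernstein's inequality,
$\|R_k\|\le C(A+B)e_k^2$. The symmetry of $H_k$ gives
\[
 (I+iH_k)(I+iH_k)^*=I+H_k^2,
\]
with no term of first order. Thus
\begin{equation}
 \|F_{k+1}F_{k+1}^*-F_kF_k^*\|\le C(A+B)e_k^2,
\end{equation}
and the first inequality in \eqref{H3} propagates with $K=C(A+B)$.

For small $\eps$, it follows that $|\det F_{k+1}|^2\ge3/4$. On the other hand,
\eqref{H1} gives
\[
 |\Im\det F_{k+1}|\le C\eps+CBe_{k+1}^2\le1/2 .
\]
Hence $|w_{k+1}|\ge1/2$. Since $|w_{k+1}-w_k|\le Ce_k<1$, we conclude that
$w_{k+1}\ge1/2$. The induction is complete.

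By \eqref{Vk}, the maps $U_k$ converge uniformly to a $2$-Lipschitz map $U$.
By Lemma \ref{Lm weak}, $\det F_k\to\det DU$ in the sense of distributions. The
right-hand side of \eqref{H1} tends to $f$ in the same sense, and this proves
the proposition.\ep

\noindent{\bf Proof of Theorem \ref{Th exist}.}\;
For a fixed integer $s\ge0$, the dilation $f\mapsto f(2^s\,\cdot)$ is bounded
on $\B$, since it shifts the blocks by $s$. We may therefore assume that
$\Omega\subset(-1/4,1/4)^n$. Take $\chi$ equal to $1$ on this cube and
supported in $(-1/2,1/2)^n$. Then $f^\#=f$ in $\Omega$, and Lemma \ref{Lm per}
allows us to assume that $f$ is periodic. By homogeneity, we may also assume
that $\|f\|_\B=\eps$.

Proposition \ref{Prop complex} and Lemma \ref{Lm real} now give
\begin{equation}
 f=\frac{2^{n-1}}n\sum_{j=0}^{n-1}(-1)^j\,J\big(\Re(e^{-i\theta_j}U)\big),
 \qquad\theta_j=\frac{(2j+1)\pi}{2n}.
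\end{equation}
The positive factor is absorbed by scaling the maps, and each minus sign by
changing the sign of one component.\ep

\section{Nonexistence, Bessel inequality}\label{S non}

We first prove that certain coefficients of a Lipschitz Jacobian are square
summable, and then build functions for which they are not.

Consider positive integers $\sigma_k$, $m_k$, $\lambda_k$, $\lambda_k'$, for
$k\ge1$, such that
\begin{equation}\label{scales}
 m_k\ge2,\qquad m_k\sigma_k\mbox{ divides }\sigma_{k+1},\qquad
 k\,m_k\sigma_k\le\lambda_k\le\lambda_k'\le k^{-2}\sigma_{k+1}.
\end{equation}
Denoting by $\{\cdot\}$ the fractional part, we set
\begin{equation}\label{Ek}
 E_k=\big\{t\in[0,1)\,;\ \{\sigma_jt\}<1/m_j\mbox{ for }1\le j\le k\big\},
 \qquad\mu_k=\frac{\one_{E_k}}{|E_k|}.
\end{equation}
The set $E_k$ is a union of intervals of the grid of step $1/(m_k\sigma_k)$.
Thus the total variation of $\mu_k$ on $\R$ is at most $2m_k\sigma_k$. For
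$K>k$, the set $E_K$ is the intersection of $E_k$ with a set of period
$1/\sigma_{k+1}$. Hence
\begin{equation}\label{samemass}
 \int_I\mu_K=\int_I\mu_k\qquad\mbox{for }K\ge k,\quad
 I=\Big[\frac l{\sigma_{k+1}},\frac{l+1}{\sigma_{k+1}}\Big),\quad l\in\Z .
\end{equation}

Write $x=(x_1,x')$ and $Q'=[0,1]^{n-1}$. For $f\in L^\infty(Q)$, let $\Pi_kf$
be the orthogonal projection in $L^2(0,1)$ of the function
\begin{equation}
 x_1\longmapsto\int_{Q'}f(x_1,x')\,\mu_k(x_2)\,dx'
\end{equation}
onto the frequencies $\lambda_k\le|l|\le\lambda_k'$. These bands of frequencies
are pairwise disjoint.

\begin{Prop}[Bessel inequality]\label{Prop Bessel}
Under \eqref{scales}, every $f\in\J$ satisfies
\begin{equation}\label{Bessel}
 \Big(\sum_{k\ge1}\|\Pi_kf\|_{L^2(0,1)}^2\Big)^{1/2}\le C\|f\|_\J .
\end{equation}
\end{Prop}
\bp By the triangle inequality, it is enough to treat $f=\varphi\,Ju$ with
$\|\varphi\|_{\Lip}\le1$ and $\Lip(u)\le1$. Put $\nu_0=1$ and
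$\nu_k=k\lambda_k'$, so that $\nu_{k-1}\le\sigma_k\le\nu_k$. Fix a smooth
probability density $\eta$ supported in $[-1,1]$. Let $u_k$ be the convolution
of $u$, in the variable $x_1$ only, with $\nu_k\eta(\nu_k\,\cdot)$, and let
$v_k=\partial_1u_k$. Then
\begin{equation}\label{uk}
 \Lip(u_k)\le1,\quad\|u-u_k\|_\infty\le1/\nu_k,\quad
 |v_k|\le1,\quad\Lip(v_k)\le C\nu_k ,
\end{equation}
where the Lipschitz constants are taken in all the variables.

Let $p(x_1)$ be a real trigonometric polynomial with frequencies in the $k$-th
band and $\|p\|_2=1$. Set $g=p(x_1)\mu_k(x_2)\one_Q$. The total variation of
$\varphi g$ is at most $C\lambda_k'$, so that by Lemma \ref{Lm weak}
\begin{equation}\label{high}
 \Big|\int\varphi g\,(Ju-Ju_k)\Big|\le C\frac{\lambda_k'}{\nu_k}=\frac Ck .
\end{equation}
With $D'=(\partial_2,\dots,\partial_n)$, we split
\begin{equation}\label{split}
 Ju_k=\det(v_k-v_{k-1},D'u_k)+\det(v_{k-1},D'u_k).
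\end{equation}

The last term contributes $\int_0^1pG$ to $\int\varphi g\,Ju_k$, where
\[
 G(x_1)=\int_{Q'}\varphi\,\mu_k\det(v_{k-1},D'u_k)\,dx' .
\]
Clearly $|G|\le C$, and we claim that $\Lip(G)\le Cm_k\sigma_k$. Expand the
determinant along its first column. This writes $G$ as a sum of $n$ terms
\[
 \pm\int\psi(x_1,x')\det D'\hat u(x_1,x')\,dx',\qquad
 \psi=\varphi\,v_{k-1}^i\,\mu_k\one_{Q'},
\]
where $\hat u$ is $u_k$ without its $i$-th component. By \eqref{uk},
\[
 \|\psi(s,\cdot)-\psi(t,\cdot)\|_1\le C\nu_{k-1}|s-t|,\qquad
 \|\hat u(s,\cdot)-\hat u(t,\cdot)\|_\infty\le|s-t|,
\]
and the total variation of $\psi(t,\cdot)$ is at most
$C(\nu_{k-1}+m_k\sigma_k)$. The claim now follows from Lemma \ref{Lm weak} in
dimension $n-1$.

The primitive of $p$ with mean zero has $L^2$ norm at most $1/\lambda_k$. By
the Cauchy--Schwarz inequality on its Fourier coefficients, it has uniform norm
at most $C\lambda_k^{-1/2}$. Since $\lambda_k\ge k2^k$, an integration by parts
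gives
\begin{equation}\label{low}
 \Big|\int_0^1pG\Big|\le C\frac{m_k\sigma_k}{\lambda_k}+C\lambda_k^{-1/2}
 \le\frac Ck .
\end{equation}

We estimate the other term of \eqref{split} by the Cauchy--Schwarz inequality
for the measure $\mu_k(x_2)\,dx$ on $Q$. Taking the supremum over $p$, we
obtain
\begin{equation}\label{oneband}
 \|\Pi_kf\|_2\le C\|v_k-v_{k-1}\|_{L^2(Q,\mu_kdx)}+\frac Ck .
\end{equation}
When $x_2$ runs through one of the intervals in \eqref{samemass}, the function
$v_k-v_{k-1}$ varies by at most $C\nu_k/\sigma_{k+1}\le C/k$. Therefore
\eqref{oneband} remains true, with a larger $C$, when $\mu_k$ is replaced by
$\mu_K$ for any $K\ge k$. It follows that
\begin{equation}\label{allbands}
 \sum_{k\le K}\|\Pi_kf\|_2^2\le C+C\int_{Q'}
 \Big(\sum_{k\le K}\int_0^1|v_k-v_{k-1}|^2\,dx_1\Big)\mu_K(x_2)\,dx' .
\end{equation}

Finally, since $(\nu_k)$ is nondecreasing, we have for every $\xi\in\R$
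\[
 \sum_k|\hat\eta(\xi/\nu_k)-\hat\eta(\xi/\nu_{k-1})|^2
 \le\Big(\int_\R|\hat\eta'|\Big)^2 .
\]
For fixed $x'$, apply Plancherel's theorem to
$\one_{[-1,2]}\,\partial_1u(\cdot,x')$. This bounds the inner sum in
\eqref{allbands} by a constant. As $\int\mu_K=1$, letting $K\to\infty$ gives
\eqref{Bessel}.\ep

We can now show that Theorem \ref{Th exist} is optimal.

\begin{Th}[Exact condition on the blocks]\label{Th sharp}
Let $(d_j)_{j\ge0}$ be a nonincreasing sequence of nonnegative numbers. The
following assertions are equivalent.

\noindent(i) $\sum_jd_j^2<\infty$.

\noindent(ii) Every bounded $f$ with $\|P_jf\|_\infty\le d_j$ for all $j$ is,
on $Q$, a sum of $n$ Jacobians of Lipschitz maps.

\noindent(iii) Every continuous periodic $f$ with $\|P_jf\|_\infty\le d_j$ for
all $j$ belongs to $\J$.
\end{Th}
\bp Theorem \ref{Th exist} shows that (i) implies (ii), and (ii) obviously
implies (iii). Assume that (i) fails, and set $c_l=\min(1,d_{l+2})$. These
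numbers are positive and $\sum c_l=\infty$. By monotonicity, the sum of $c_l^2$
over even $l$ is infinite too.

We choose the parameters in \eqref{scales} by induction, starting with
$\sigma_1=1$. Suppose that $\sigma_k$ is a given power of $2$. Take a finite
interval of integers $I_k$, starting at $\log_2\sigma_k$, such that
$\sum_{l\in I_k}c_l\ge1$. Define
\begin{equation}
 \beta_l=\frac{c_l}{\sum_{l'\in I_k}c_{l'}},\qquad
 \tau_k(t)=\sum_{l\in I_k}\beta_l\cos^2(\pi2^lt),\qquad
 \Theta_k=\tau_1\cdots\tau_k .
\end{equation}
The function $\tau_k$ has values in $[0,1]$, period $1/\sigma_k$ and mean
$1/2$, and $\tau_k(0)=1$. Let $m_k\ge2$ be a power of $2$ so large that
$\tau_k\ge1-4^{-k}$ on $[0,1/(m_k\sigma_k)]$. These choices ensure that
\begin{equation}\label{Theta}
 \Theta_k\ge2/3\qquad\mbox{on }E_k .
\end{equation}

Next, take $\lambda_k\ge\max(km_k\sigma_k,\,4\deg\Theta_k)$, and a finite set
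$L_k$ of even integers $l$ with $2^l\ge2\lambda_k$, such that
$1\le\sum_{l\in L_k}c_l^2\le2$. Put $\lambda_k'=2^{1+\max L_k}$, and let
$\sigma_{k+1}\ge4k^2\lambda_k'$ be a power of $2$. Then \eqref{scales} holds.
The sets $I_k$ are pairwise disjoint, and so are the sets $L_k$.

As in \cite{SZ}, consider
\begin{equation}\label{pk}
 p_k(s)=\Im\prod_{l\in L_k}\big(1+ic_l\cos(2\pi2^ls)\big)
 =\sum_{l\in L_k}c_l\cos(2\pi2^ls)\,\Re q_l(s),
\end{equation}
where $q_l$ is the product of the factors of index less than $l$. All these
products have modulus at most $e$, and $q_l$ has degree at most $2^l/3$. Hence
the frequencies of the $l$-th term of the sum lie, in absolute value, in
$[\frac23 2^l,\frac43 2^l]$. These intervals are disjoint and contained in
$[\lambda_k,\lambda_k']$. By induction on $l$, each $q_l$ has mean $1$, so that
the coefficient of $\cos(2\pi2^ls)$ in $p_k$ is $c_l$. Thus
\begin{equation}\label{pknorm}
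 \|p_k\|_\infty\le e,\qquad\|p_k\|_2^2\ge1/2 .
\end{equation}

We define
\begin{equation}
 f(x)=\sum_{k\ge1}k^{-1/2}\,p_k(x_1)\,(\Theta_k-\Theta_{k+1})(x_2).
\end{equation}
The functions $\Theta_k-\Theta_{k+1}$ are nonnegative, and their sum is at most
$1$. The series therefore converges uniformly, and $f$ is continuous and
periodic. To estimate its blocks, write
\[
 p_k\,(\Theta_k-\Theta_{k+1})=\frac12\,p_k\Theta_k
 -\frac12\sum_{l\in I_{k+1}}\beta_l\,p_k\Theta_k\cos(2\pi2^lx_2),
\]
and expand the first term according to \eqref{pk}. We obtain pieces indexed by
$l\in L_k$ and by $l\in I_{k+1}$. A piece of index $l$ is bounded by $Cc_l$,
and its frequencies satisfy $2^{l-1}\le|\xi|\le2^{l+1}$. It contributes to
$P_jf$ only if $|l-j|\le2$, in which case $c_l\le d_j$. Hence
$\|P_jf\|_\infty\le Cd_j$.

On the other hand, $\mu_k$ is constant on the intervals in \eqref{samemass},
and $\tau_{k+1}$ has mean $1/2$ on each of them. By \eqref{Theta},
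\[
 \Pi_kf=k^{-1/2}\kappa_k\,p_k,\qquad
 \kappa_k=\int\Theta_k(1-\tau_{k+1})\mu_k\ge\frac13 .
\]
In view of \eqref{pknorm}, the sum in \eqref{Bessel} diverges. Thus
$f\notin\J$, and a constant multiple of $f$ contradicts (iii).\ep

A modulus of continuity calls for a more economical choice of scales. From now
on we take
\begin{equation}\label{explicit}
 m_k=2,\qquad\sigma_1=1,\qquad\sigma_{k+1}=2k^3\sigma_k=2^k(k!)^3,\qquad
 \lambda_k=\lambda_k'=2k\sigma_k ,
\end{equation}
which satisfy \eqref{scales}, and we set
\begin{equation}\label{psik}
 \psi_k(x)=\cos(2\pi\lambda_kx_1)\,\one_{E_k}(x_2)\,
 \max\big(0,-\sin(2\pi\sigma_{k+1}x_2)\big).
\end{equation}

\begin{Lm}\label{Lm psi}
Let $\omega$ be a modulus, let $0\le\delta_k\le\omega(1/\sigma_{k+1})$, and set
$f=\sum_k\delta_k\psi_k$. Then $\|f\|_\infty\le\sup_k\delta_k$, the function
$f$ has modulus $C\omega$, and
\begin{equation}\label{coef}
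 \Pi_kf=\pi^{-1}\delta_k\cos(2\pi\lambda_kx_1).
\end{equation}
\end{Lm}
\bp The last factor in \eqref{psik} vanishes at the boundary points of $E_k$,
so that $\Lip(\psi_k)\le C\sigma_{k+1}$. Since $\omega$ is concave and
nondecreasing,
\[
 \delta_k|\psi_k(x)-\psi_k(y)|\le C\omega(1/\sigma_{k+1})
 \min(1,\sigma_{k+1}|x-y|)\le C\omega(|x-y|).
\]
Moreover $\psi_k(x)=0$ unless $x_2\in E_k\setminus E_{k+1}$. At most one term
of the series is therefore nonzero at any point, and the first two assertions
follow. The last factor in \eqref{psik} has mean $1/\pi$ on each interval in
\eqref{samemass}, which gives \eqref{coef}.\ep

\begin{Th}[Moduli of continuity]\label{Th modulus}
Let $\omega$ be a modulus.

\noindent(i) If $\displaystyle\int_0\frac{\omega(t)^2}t\,dt<\infty$, every
function on $Q$ with modulus $\omega$ is a sum of $n$ Jacobians of Lipschitz
maps.

\noindent(ii) If
$\displaystyle\int_0\frac{\omega(t)^2}{t\log\log(1/t)}\,dt=\infty$, some
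function with modulus $\omega$ does not belong to $\J$.

\noindent In particular, all functions with modulus $\omega_\gamma$ belong to
$\J$ if and only if $\gamma>1/2$.
\end{Th}
\bp Assertion (i) follows from \eqref{modblock} and Theorem \ref{Th exist}. For
(ii), take $\delta_k=\omega(1/\sigma_{k+1})$. For large $k$,
\[
 \int_{1/\sigma_{k+2}}^{1/\sigma_{k+1}}\frac{\omega(t)^2\,dt}{t\log\log(1/t)}
 \le\delta_k^2\,\frac{\log(2(k+1)^3)}{\log\log\sigma_{k+1}}\le C\delta_k^2 .
\]
Thus $\sum\delta_k^2=\infty$. By \eqref{coef} and \eqref{Bessel}, the function
of Lemma \ref{Lm psi} is not in $\J$, and it remains to divide it by a
constant.\ep

\begin{Rmk}\rm
These results have a quantitative form. Let $\Lambda(R)$ be the supremum of
$\|f\|_\J$ over the functions with $|f|\le1$ and $\Lip(f)\le R$. For large $R$,
\begin{equation}
 \frac1C\Big(\frac{\log R}{\log\log R}\Big)^{1/2}\le\Lambda(R)
 \le C(\log R)^{1/2}.
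\end{equation}
The upper bound follows from Theorem \ref{Th exist} and
$\|P_jf\|_\infty\le C\min(1,2^{-j}R)$. For the lower bound, the function
$\psi_1+\dots+\psi_K$ has Lipschitz constant at most $C2^K(K!)^3$, and its norm
in $\J$ is at least $\sqrt K/C$ by \eqref{Bessel}.
\end{Rmk}

\section{Dual problem, metric currents}\label{S current}

We recall the definition of Lang \cite{La}, in the form used in \cite{Ta}.

\begin{Def}[Metric currents]
A metric $n$-current in $\R^n$ is a real multilinear functional
$T(\varphi,u)=T(\varphi,u^1,\dots,u^n)$ of $n+1$ Lipschitz functions, the first
of which has compact support, with the following two properties.

\noindent(i) $T(\varphi,u)=0$ if some $u^j$ is constant near the support of
$\varphi$.

\noindent(ii) $T(\varphi_i,u_i)\to T(\varphi,u)$ whenever $\varphi_i\to\varphi$
and $u_i\to u$ pointwise, with bounded Lipschitz constants and with the
$\varphi_i$ supported in a fixed compact set.
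\end{Def}

The associated distribution is
$\langle\widetilde T,\varphi\rangle=T(\varphi,x_1,\dots,x_n)$. The only fact we
need from \cite{La} is the chain rule
\begin{equation}\label{chain}
 T(\varphi,u)=\langle\widetilde T,\varphi\,Ju\rangle
 \qquad\mbox{for smooth }\varphi\mbox{ and }u .
\end{equation}

\begin{Th}[Regularity of metric currents]\label{Th current}
Let $T$ be a metric $n$-current in $\R^n$. For every
$\chi\in C_c^\infty(\R^n)$,
\begin{equation}
 \chi\widetilde T\in L^1(\R^n)+B^0_{1,2}(\R^n).
\end{equation}
\end{Th}

The proof uses the dual form of Theorem \ref{Th exist}. For a compactly
supported distribution $g$, let
\begin{equation}
 \|g\|_*=\sup\big\{|\langle g,Ju\rangle|\,;\ u\mbox{ smooth},\
 \Lip(u)\le1\big\}.
\end{equation}

\begin{Lm}\label{Lm dual}
Let $\Omega$ be a ball. For every $g\in C_c^\infty(\Omega)$, we have
$\|g\|_{L^1+B^0_{1,2}}\le C_\Omega\|g\|_*$.
\end{Lm}
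\bp By mollification, $|\int g\,Ju|\le\|g\|_*\Lip(u)^n$ for every Lipschitz map
$u$. Theorem \ref{Th exist} then gives
\[
 \Big|\int gf\Big|\le C_\Omega\|g\|_*\|f\|_\B
\]
for every Schwartz function $f$. Embed these functions in
$C_0\times\ell^2(C_0)$ by $f\mapsto(f,(P_jf)_j)$. By the Hahn--Banach and Riesz
theorems, there are finite measures $\vartheta$ and $\vartheta_j$ such that
\[
 g=\vartheta+\sum_jP_j\vartheta_j,\qquad
 \|\vartheta\|+\Big(\sum_j\|\vartheta_j\|^2\Big)^{1/2}\le C_\Omega\|g\|_* .
\]
Since $P_lP_j=0$ for $|l-j|>2$ and $S_0P_j=0$ for $j\ge1$, the series has norm
at most $C_\Omega\|g\|_*$ in $B^0_{1,2}$. Convolution with a mollifier turns
$\vartheta$ into an $L^1$ function and increases neither norm. The required
bound thus holds for the mollifications of $g$. These converge to $g$ in $L^1$,
and the lemma follows.\ep

\noindent{\bf Proof of Theorem \ref{Th current}.}\;
Put $g=\chi\widetilde T$. The $1$-Lipschitz maps with $|u(0)|\le1$ form a
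compact metrizable space for locally uniform convergence. On this space,
$u\mapsto T(\chi,u)$ is continuous, hence bounded and uniformly continuous.

Let $u$ be smooth and $1$-Lipschitz with $u(0)=0$, and let $|h|\le1$. By
\eqref{chain},
\[
 \langle g(\cdot-h)-g,Ju\rangle=T(\chi,u(\cdot+h))-T(\chi,u),
\]
while $\|u(\cdot+h)-u\|_\infty\le|h|$. We deduce that $\|g\|_*<\infty$, and
that $\|g(\cdot-h)-g\|_*\to0$ as $h\to0$.

The mollifications of $g$ therefore converge to $g$ for the norm $\|\cdot\|_*$.
They are supported in a fixed ball, so that by Lemma \ref{Lm dual} they form a
Cauchy family in the Banach space $L^1+B^0_{1,2}$. Their limit in that space
must be $g$.\ep

\section{An explicit current outside $L^1$}\label{S example}

The Bessel inequality also produces currents. With the scales \eqref{explicit},
we have $\mu_k=2^k\one_{E_k}$, and we define
\begin{equation}
 g_k(x)=2^k\cos(2\pi\lambda_kx_1)\,\one_{E_k}(x_2)\,\one_Q(x).
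\end{equation}

\begin{Th}[Optimality of the exponent]\label{Th example}
For every real sequence $(a_k)\in\ell^2$, the formula
\begin{equation}\label{T}
 T(\varphi,u)=\sum_{k\ge1}a_k\int g_k\,\varphi\,Ju
\end{equation}
defines a metric $n$-current supported in $Q$. Suppose that
\[
 a_k=\frac1{\sqrt k\,\log(k+1)}
\]
and that $1\le q<2$. Then $\widetilde T$ is not the sum of a finite measure and
an element of $B^0_{1,q}$. In particular, $\widetilde T\notin L^1$.
\end{Th}
\bp Each partial sum of \eqref{T} is a metric current. Indeed property (i) is
obvious, and (ii) follows from Lemma \ref{Lm weak}. By Proposition
\ref{Prop Bessel}, the remainder after $K$ terms is at most
\[
 C\Big(\sum_{k>K}a_k^2\Big)^{1/2}\|\varphi\|_{\Lip}\Lip(u)^n .
\]
The series thus converges uniformly along any sequence as in (ii), and both
properties pass to its sum.

Now take $a_k$ as in the statement. Let $q'>2$ be the exponent conjugate to
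$q$, and choose $1/q'<\gamma<1/2$. Let $\zeta\in C_c^\infty(\R^n)$ be equal to
$1$ on $Q$, and consider the Lipschitz functions
\[
 \varphi_K=\zeta\sum_{k\le K}k^{-1/2}\psi_k .
\]
Since $\log\sigma_{k+1}\le Ck\log(k+1)$, we have
$k^{-1/2}\le C_\gamma\,\omega_\gamma(1/\sigma_{k+1})$. By Lemma \ref{Lm psi}
and \eqref{modblock}, the $\varphi_K$ are uniformly bounded and satisfy
$\|P_j\varphi_K\|_\infty\le C_\gamma(1+j)^{-\gamma}$. They are therefore
bounded in $L^\infty\cap B^0_{\infty,q'}$, and so are their mollifications.

If $\widetilde T$ were the sum of a finite measure and an element of
$B^0_{1,q}$, it would be bounded on these mollifications. By property (ii),
$T(\varphi_K,x)$ would then be bounded in $K$. But \eqref{coef} gives
\[
 T(\varphi_K,x)=\frac1{2\pi}\sum_{k\le K}\frac1{k\log(k+1)},
\]
which tends to infinity.\ep

\appendix
\setcounter{section}{1}
\setcounter{Th}{0}
\setcounter{equation}{0}
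\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We gather here the facts on determinants that were used above. The first two
are classical. They express the divergence structure and the weak continuity of
the Jacobian; see \cite{Re,Ba}. We denote by $\adj F$ the transposed cofactor
matrix, so that $\adj(F)F=(\det F)I$.

\begin{Lm}\label{Lm div}
Let $d\ge1$, and let $U,V:\R^d\to\C^d$ be smooth. Then
\begin{equation}
 J(U+V)-JU=\diver\int_0^1\adj(DU+tDV)\,V\,dt .
\end{equation}
\end{Lm}
\bp Put $A_t=\adj(DU+tDV)$. The derivative of $J(U+tV)$ with respect to $t$ is
$\sum_{i,j}(A_t)_{ji}\,\partial_jV^i$. Piola's identity
$\sum_j\partial_j(A_t)_{ji}=0$ uses only the symmetry of second derivatives,
and so holds for complex maps. The derivative is thus $\diver(A_tV)$, and we
integrate in $t$.\ep

\begin{Lm}[Weak continuity]\label{Lm weak}
Let $u,v:\R^d\to\C^d$ be $L$-Lipschitz, and let $\psi\in BV(\R^d)$ have compact
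support in an open set $O$. Then
\begin{equation}
 \Big|\int\psi\,(Ju-Jv)\Big|\le C_d\,L^{d-1}\,|D\psi|(\R^d)\,\sup_O|u-v| .
\end{equation}
\end{Lm}
\bp For smooth functions, apply Lemma \ref{Lm div} and integrate by parts. In
general, mollify $u$, $v$ and $\psi$. Neither the Lipschitz constants nor the
total variation increase. The Jacobians converge boundedly almost everywhere
and the mollifications of $\psi$ converge in $L^1$, so that the estimate passes
to the limit.\ep

\begin{Lm}\label{Lm real}
Let $F$ be a complex $n\times n$ matrix, and let $\theta_j=(2j+1)\pi/(2n)$.
Then
\begin{equation}
 \sum_{j=0}^{n-1}(-1)^j\det\Re(e^{-i\theta_j}F)=n\,2^{1-n}\,\Im\det F .
\end{equation}
\end{Lm}
\bp By multilinearity,
\[
 e^{in\theta}\det\Re(e^{-i\theta}F)=2^{-n}\det(F+e^{2i\theta}\overline F)
 =\sum_{l=0}^nc_l\,e^{2il\theta},
\]
with $c_0=2^{-n}\det F$ and $c_n=\overline{c_0}$. The sum of $e^{2il\theta_j}$
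over $j$ equals $n$ for $l=0$, equals $-n$ for $l=n$, and vanishes for
$0<l<n$. Since $e^{in\theta_j}=i(-1)^j$, summing over $j$ gives the
result.\ep

\end{document}
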